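# Spinning and pulsating combustion waves in a homogeneous solid fuel

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the gasless combustion system with Arrhenius kinetics and constant coefficients has spinning waves. For all large activation energies they exist in every circular cylinder whose radius exceeds the linear instability threshold, and we determine this threshold asymptotically. The proof is global. It rests on a Liouville theorem: at every activation energy, every steady front in a cylinder is planar. We also prove that pulsating waves exist in one dimension.

## 1. Introduction

The standard model of solid combustion, or self-propagating high-temperature synthesis, is

$$u_t=\Delta u+vf(u),\qquad v_t=-vf(u),\qquad f(u)=Ne^{N(1-1/u)},\tag{1}$$

with $f=0$ for $u\le0$. Here $u$ is the temperature, $v$ the fuel concentration and $N>0$ the activation energy. The fresh state is $(0,1)$ and the burnt state is $(1,0)$.

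### Previous results

Pulsating and spinning fronts have been seen in experiments and computations since the 1970s. Matkowsky and Sivashinsky [10] and Sivashinsky [12] explained them by formal bifurcation analysis. The rigorous results are of three kinds.

* **Planar fronts.** Their existence and high activation energy limit are understood [6, 9, 14]. Bonnet, Dkhil and Logak [2] proved linear instability at high activation energy.
* **Local bifurcation.** There are Hopf theorems for fronts under spectral hypotheses [7, 13]. Hopf bifurcation has been proved for explicitly solvable substitutes for (1), namely a free boundary model [4] and step-function kinetics [3].
* **The limit $N\to\infty$.** Monneau and Weiss [11] constructed pulsating waves of the limit problem for periodic fuel distributions. They proved that for constant fuel its one-phase pulsating waves are planar. They suggested that the observed pulsations are tied to inhomogeneity, and posed the problem of constructing pulsating waves at finite activation energy.

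To my knowledge, no spinning or pulsating wave has been proved to exist for (1) with homogeneous fuel. We construct both.

### Definitions

We work on $\mathbb R\times\Sigma$, where $\Sigma$ is a circle or a smooth bounded domain with Neumann conditions. We call $\Sigma$ *round* if it is the circle or the disc of radius $R$ in $\mathbb C$, and write $\phi$ for the angle.

A *front* is a positive classical solution $(u,v)(x-ct,e^{-i\omega t}y)$ with $c>0$ and the following limits, uniform in $y$. The profile tends to $(1,0)$ as $x\to-\infty$, and tends exponentially to $(0,1)$ as $x\to+\infty$. A front is *steady* if $\omega=0$, which makes sense for every $\Sigma$. It is a *spinning wave* if $\omega\,\partial_\phi u\not\equiv0$.

Let $(U,V,c_1)$ be the planar front (Lemma 1). Linearize about it with the factor $e^{\lambda t}\psi(y)$, where $-\Delta_\Sigma\psi=k^2\psi$. Eliminating the fuel perturbation gives

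$$p''+c_1p'-(\lambda+k^2)p+Vf'(U)p-V'\int_0^\infty e^{-\lambda s/c_1}\,(f'(U)p)(x+s)\,ds=0.\tag{2}$$

A number $\lambda$ with $\operatorname{Re}\lambda\ge0$ is an *eigenvalue* if (2) has a nonzero solution in $H^2(\mathbb R)$. We call $k$ *unstable* if some eigenvalue has $\operatorname{Re}\lambda>0$, *neutral* if some eigenvalue has $\operatorname{Re}\lambda=0$, and *stable* if it is neither. A mode $\psi$ has *angular number* $j$ if $\partial_\phi\psi=ij\psi$.

### Results

**Theorem 1 (spinning waves).** There is $N_0$ such that the following holds for every $N\ge N_0$.

(a) There is $k_c$ such that every $k\in[0,k_c)$ is unstable and every $k>k_c$ is stable. The only neutral wavenumber in $[k_c/2,\infty)$ is $k_c$. Its imaginary eigenvalues are $\pm i\omega_c$, and as $N\to\infty$,
$$k_c\sim\frac{\sqrt5-1}{4}\,N,\qquad \omega_c^2\sim\frac{5-\sqrt5}{40}\,N^3 .$$

(b) Let $R_c=1/k_c$ for the circle, and $R_c=j'_{1,1}/k_c$ for the disc, where $j'_{1,1}\approx1.84$ is the first zero of $J_1'$. For **every** $R>R_c$, system (1) has a spinning wave on $\mathbb R\times\Sigma$.

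Unrolling the circle gives nonplanar solutions on $\mathbb R^n$, for every $n\ge2$ and $N\ge N_0$, with
$$u(t,x+\ell)=u(t-\ell_1/c,x)\quad\text{for }\ell\in\tfrac{2\pi c}{\omega}\mathbb Z\times2\pi R\,\mathbb Z\times\mathbb Z^{n-2}.$$
These are pulsating waves as in [11], for a rectangular lattice, in a homogeneous medium.

The next two theorems hold for every $N>0$.

**Theorem 2 (instability forces spin).** Let $\Sigma$ be round and $m\ge1$. Suppose that, among the modes whose angular number is an odd multiple of $m$, at least one is unstable and none is neutral. Then there is a spinning wave invariant under rotation by $2\pi/m$.

**Theorem 3 (Liouville theorem).** For every cross-section $\Sigma$, every steady front is a translate of the planar front.

**Theorem 4 (one dimension).** There are $N_*\in(0,\infty)$ and $N_l\to N_*$ such that (1) on $\mathbb R$, with $N=N_l$, has a solution connecting $(1,0)$ to $(0,1)$ that is time-periodic in a moving frame and is not a travelling wave.

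We do not prove that these waves are stable, or that the symmetry in Theorem 2 is exactly $m$-fold. Theorem 4, unlike Theorem 1, is local.

## 2. Planar fronts

We need planar fronts for every initial fuel level $Q>0$. They connect $(Q,0)$ to $(0,Q)$ and solve
$$U'=c(Q-U-V),\qquad cV'=Vf(U).$$
Write $V=Y(U)$ and $-cU'=P(U)$. Then

$$P=c^2(u+Y-Q),\qquad Y'=-Yf/P.\tag{3}$$

The following lemma is known. We include a proof because we use its last assertion.

**Lemma 1.** There is exactly one planar front $(c_Q,Y_Q,P_Q)$, and it depends continuously on $(Q,N)$. It satisfies $P/u\to c^2$ as $u\to0$, and $Y'(Q)=-1-f(Q)/c^2$. If $4Qf(u)<c^2u$ on $(0,\delta]$, then $P\ge c^2u/2$ there.

*Proof.* The unstable manifold of the saddle $(Q,0)$ is a graph $Y(u;c)>Q-u$ with the stated slope. By comparison in (3), it is strictly decreasing in $c$. Consider two alternatives:

1. $Y$ reaches $Q$ at some $u>0$.
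2. $Y(\delta)<Q-\delta/2$ for some $\delta$ such that $4Qf<c^2u$ on $(0,\delta]$.

In case 2 the graph stays below the line $Q-u/2$ on $(0,\delta]$, since $-Y'<1/2$ at a contact point. So the alternatives are disjoint. Both are open in $(c,Q,N)$. Case 2 holds for large $c$. Case 1 holds for small $c$, since $-Y'\ge f/c^2$. Hence some $c$ satisfies neither. For it, $Q-u/2\le Y<Q$ near $0$, so $U$ decays exponentially.

For any front, $f(U)$ decays faster than every exponential. Hence $P\sim c^2u$, neither alternative holds, and $Q-Y\sim Qc^{-2}\int_0^uf(s)\,ds/s$. Two different speeds would contradict the monotonicity in $c$. Continuity follows from uniqueness and the openness of the alternatives. ∎

**Lemma 2.** $P''=c^2Y''<0$ on $(0,Q)$. Consequently

$$(Q-u)f(u)\le P(u)\le c^2u,\qquad Y(u)\le(1+f(Q)/c^2)(Q-u).\tag{4}$$

*Proof.* We first show that $P/u$ is nonincreasing, that is, that $\eta=(Q-Y)/u$ is nondecreasing. We have $\eta(0+)=0<\eta<1=\eta(Q)$. With $\rho=-Y'=Yf/(c^2u(1-\eta))$ we have $u\eta'=\rho-\eta$. At a critical point of $\eta$,
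$$u^2\eta''=u\rho'=\rho\,(N/u-Q/Y).$$
The last factor is strictly decreasing in $u$. A maximal interval $(u_1,u_2)$ on which $\eta'<0$ would have interior endpoints with $\eta''(u_1)\le0\le\eta''(u_2)$. This is impossible.

Now put $\Gamma=f'P-f^2-P'f$. By (3),

$$P''=-\frac{c^2Y}{P^2}\Gamma,\qquad \Gamma'=\frac{c^2Yf}{P^2}\Gamma+ff'\Big[\frac Pu\cdot\frac{N/u-2}{f}-2\Big].\tag{5}$$

The bracket decreases strictly from $+\infty$ while $u<N/2$. It is negative for $u\ge N/2$ and near $Q$. So it changes sign exactly once, at some $u_0$. Since $\Gamma(0+)=0$ and $f/P^2$ is bounded near $0$, we get $\Gamma>0$ on $(0,u_0]$.

If $\Gamma$ vanished later, it would be negative and decreasing from then on. Since $P\le c^2Y$, this gives $P''\ge \mathrm{const}/P\ge\mathrm{const}/(Q-u)$ near $Q$, with positive constants. This contradicts the finiteness of $P'(Q)$.

Finally, concavity gives $-Y'\le Y/(Q-u)\le -Y'(Q)$, and (4) follows. ∎

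## 3. A fixed point problem and a priori bounds

Let $\Sigma$ be round and fix $m$. All functions are taken invariant under rotation by $2\pi/m$. Let $S$ be rotation by $\pi/m$, and let $\Pi=(I-S)/2$. Write $\omega=cb$ and introduce an artificial damping $\tau\ge0$:

$$\begin{gathered}-\Delta u-c(\partial_x+b\partial_\phi)u+\tau\Pi u=r:=vf(u),\\ v=\exp\Big(-\frac1c\int_0^\infty f\big(u(x+s,e^{ibs}y)\big)\,ds\Big).\end{gathered}\tag{6}$$

The parameter is $\zeta=(\tau,b)$. For general $\Sigma$, this section applies with $\zeta=0$. A bar denotes the average over $\Sigma$.

Let $X$ be the space of continuous functions that tend uniformly to a constant at $-\infty$ and satisfy $xu\to0$ uniformly at $+\infty$. Its norm is $\sup(1+x_+)|u|$. Let $C_\alpha$ be the space of continuous functions with finite norm $\sup e^{\alpha|x|}|h|$. The linear operator in (6) has the inverse
$$\mathcal Gh=\int_0^\infty \big(e^{t(\Delta-\tau\Pi)}h\big)(x+ct,e^{icbt}y)\,dt .$$
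It is positive, since $e^{-t\tau\Pi}$ is a convex combination of $I$ and $S$. On averages,

$$\mathcal G\bar h(x)=\frac1c\int\min(1,e^{-c(x-s)})\,\bar h(s)\,ds.\tag{7}$$

On functions of mean zero, the integrand has norm at most $Ce^{(\alpha^2+\alpha c-\mu)t}$ on $C_\alpha$, where $\mu$ is the spectral gap of $\Sigma$. With elliptic estimates, this shows that for small $\alpha$ the map $\mathcal G:C_\alpha\to X$ is compact and norm-continuous in $(c,\zeta)$.

On $\mathcal O=\{(u,c)\in X\times\mathbb R: u(-\infty)>0,\ c>0\}$ define
$$T(\zeta,u,c)=\big(\mathcal Gr,\ c+\bar u(0)-\tfrac12\big).$$
Locally uniformly in $\mathcal O$, $v$ decays exponentially at $-\infty$, and $f(u),f'(u),f''(u)$ decay exponentially at $+\infty$. So for small $\alpha$ the map $(u,c)\mapsto r\in C_\alpha$ has locally bounded derivatives up to order two, uniformly in $b$. This map and its directional derivatives are jointly continuous in all variables. Thus $T$ is continuous, locally compact, and commutes with rotations.

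At a fixed point, $u$ is positive and decays exponentially at $+\infty$, so $r$ decays there faster than every exponential. The solution is smooth by bootstrapping in (6). From $c\bar v'=\bar r$ and (7),

$$\int\bar r=c,\qquad u(-\infty)=1,\qquad 0<-\bar u'=c(\bar u+\bar v-1)<c\bar u.\tag{8}$$

For $\tau=0$ the fixed points are therefore fronts. Conversely, for any front $u-\mathcal Gr$ vanishes: its average is zero, so both its limits are zero, and the maximum principle applies.

**Lemma 3.** For $\zeta$ in a compact set, the fixed points form a compact subset of $\mathcal O$. Moreover, there is $B_0$ such that fixed points with $|b|\ge B_0$ are axisymmetric, and fixed points with $\tau\ge B_0$ satisfy $\Pi u=0$.

*Proof.* All constants below are independent of $\zeta$. Let $M=\sup f(u)/u$.

*Harnack inequality.* In the laboratory frame, $0\le u_t-\Delta u+\tau\Pi u\le Mu$. So $u(0)$ lies between $e^{\Delta-\tau\Pi}u(-1)$ and $e^M$ times that function. The heat kernel of $\Sigma$ at time $1$ lies between two positive constants. Hence
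$$C^{-1}\bar u\le u\le C\bar u\le C.$$

*Speed.* The function $h=-\bar u'/\bar u$ satisfies $h'=h^2-ch+\bar r/\bar u$. It tends to $0$ at $-\infty$ and to $c$ at $+\infty$. At the last point $x_0$ where $h=c/2$, we have $c^2/4\le\bar r/\bar u\le M$.

On $[0,1]$, (8) gives $\bar v\ge1/2$ and $\bar u\ge e^{-c}/2$. So $c=\int\bar r\ge\frac12f(e^{-c}/2C)$, which bounds $c$ from below.

*Decay.* Since $f(u)/u\to0$ as $u\to0$, it follows that $\bar u(x_0)\ge\delta$ for a uniform $\delta>0$. Then $c\ge\frac12x_0f(\delta/C)$, which bounds $x_0$ from above. Hence $u\le Ce^{-cx/2}$. For $x\le0$ we have $u\ge1/(2C)$, so $v\le e^{\alpha x}$ for a uniform $\alpha>0$. Thus $r$ is bounded in $C_\alpha$, and compactness follows.

*Large parameters.* Let $u^\vartheta$ be a rotate of $u$, and let $w=u-u^\vartheta$. It has mean zero, so it lies in $L^2$. By the bounds above,
$$|r-r^\vartheta|\le C|w|+Ce^{-\alpha x_-}\int_0^\infty e^{-\alpha(x+s)_+}|w(x+s,e^{ibs}y)|\,ds.$$
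Therefore $\|r-r^\vartheta\|_2\le C\|w\|_2$.

On a mode with angular number $j$ and axial frequency $\xi$, the operator in (6) has symbol $\xi^2+k^2-ic(\xi+jb)$, plus $\tau$ if $j/m$ is odd. For $j\ne0$ its modulus tends to infinity uniformly as $|b|\to\infty$. So $w=0$ for large $|b|$. For large $\tau$, apply the same argument to $w=u-Su$. ∎

## 4. Proof of Theorem 3

We use a gradient comparison in the spirit of Modica's estimate [15], sliding in the fuel level $Q$.

Let $(u,v,c)$ be a steady front, and put $w=-cu_x$. By the heat kernel formula, the reflection in $x$ of $e^{cx}u$ equals $\mathcal G$ applied to the reflection of $e^{cx}r$. So $e^{cx}u$ tends to a positive constant at $+\infty$, and its gradient tends to zero. Hence $w/u\to c^2$ at $+\infty$. Also $w/u\to0$ at $-\infty$.

Suppose that $u<Q$, and set $\Phi=w-P_Q(u)$. We have $-\Delta w-cw_x=vf'w-vf^2$. Using (5), we obtain

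$$-\Delta\Phi-c\Phi_x=vf'(u)\Phi+P_Q''(u)\Big(|\nabla_yu|^2+\frac{w^2}{c^2}-\frac{v}{Y_Q(u)}\frac{P_Q(u)^2}{c_Q^2}\Big).\tag{9}$$

The function $\Phi$ satisfies the Neumann condition. If $\Phi\le0$, then
$$c\,\partial_x\log\big(v/Y_Q(u)\big)=f(u)\big(1-w/P_Q(u)\big)\ge0.$$
Comparing with the limit at $+\infty$ gives

$$0<v\le Y_Q(u)/Q.\tag{10}$$

**Step 1: sliding.** Call $Q$ *good* if $\sup u<Q$ and $\Phi\le0$. By (4) and the monotonicity of $P_Q(u)/u$, all large $Q$ are good, and $c_Q\to\infty$ as $Q\to\infty$.

Let $Q_0\ge1$ be minimal such that $c_Q>c$ for all $Q>Q_0$. Let $Q_1\ge Q_0$ be minimal such that all $Q>Q_1$ are good. Letting $Q\downarrow Q_1$ in (10) and (4) shows that $u<Q_1$ pointwise. Then $\Phi\le0$ and (10) also hold for $Q=Q_1$.

Suppose that $Q_1>Q_0$. Then $Q_1>1$ and $c_{Q_1}>c$. So $\sup u<Q_1$, and $\Phi/u$ has negative limits at both ends. At a zero of $\Phi$, the right side of (9) would be negative, by Lemma 2 and (10). This is impossible at a maximum, including a boundary maximum with vanishing normal derivative. Hence $\sup\Phi/u<0$.

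The function $P_Q(u)/u$ is monotone in $u$ and equals $c_Q^2$ at $u=0$, so it is jointly continuous up to $u=0$. Therefore all $Q$ near $Q_1$ are good, a contradiction. So $Q_1=Q_0$.

**Step 2: $c=c_{Q_0}$.** Otherwise $Q_0=1$ and $c<c_1$. Put $d=1-\bar u$. By (8), (10) and (4),
$$0<d'=c(\bar v-d)\le cf(1)\,d/c_1^2 .$$
So $\bar v>d\ge d(0)e^{cf(1)x/c_1^2}$ for $x<0$. But (6) gives $\log v\sim f(1)x/c$ as $x\to-\infty$. This forces $c\ge c_1$, a contradiction.

**Step 3: contact at infinity.** Take $Q=Q_0$. Then (9) becomes

$$-\Delta\Phi-c\Phi_x-\gamma\Phi=P''\Big(|\nabla_yu|^2+\Big(1-\frac vY\Big)\frac{P^2}{c^2}\Big)\le0,\tag{11}$$

where $\gamma=vf'+P''(w+P)/c^2$. By (5), $\gamma=O(e^{-cx})$ at $+\infty$.

For large $x$, the function $\Psi=-\bar\Phi\ge0$ thus satisfies $\Psi''+c\Psi'\le Ce^{-cx}\Psi$. Also $e^{cx}\Psi\to0$, because $w/u$ and $P/u$ have the same limit. Integrating twice from $+\infty$ gives
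$$\sup_{s\ge x}e^{cs}\Psi(s)\le C'e^{-cx}\sup_{s\ge x}e^{cs}\Psi(s).$$
So $\Phi=0$ for large $x$. The strong maximum principle gives $\Phi\equiv0$, and then (11) gives $\nabla_yu=0$. By (6) and Lemma 1, the front is the planar one. ∎

## 5. The linear problem

In this section $c=c_1$. Let $\operatorname{Re}\lambda\ge0$ and $(\lambda,k)\neq(0,0)$. The constant coefficient part of (2) has one characteristic root with real part below $-c$, and one with positive real part. The remaining terms are relatively compact. They are bounded by $Ce^{-\alpha|x|}\sup_{s\ge x}|p(s)|$, and decay faster than every exponential at $+\infty$.

So (2) is Fredholm of index zero. Iterating the Green's function representation shows that any solution of size $O(1+e^{-cx/2})$ decays exponentially at $-\infty$ and is $O(e^{-cx})$ at $+\infty$. The eigenvalues are therefore the same in all the spaces we use.

### Nondegeneracy at $\lambda=0$

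**Lemma 4.** Let $k\ge0$ and $\gamma\in\mathbb R$, with $k\gamma=0$. Suppose that
$$-p''-cp'+k^2p-\gamma U'=Vf'(U)p+f(U)q=cq'+\gamma V'.$$
Suppose also that $p,q\to0$ at $+\infty$, and that $p=O(e^{-cx/2})$ at $-\infty$. If $k>0$, then $p=q=0$. If $k=0$, then $\gamma=0$ and $(p,q)$ is a multiple of $(U',V')$.

*Proof.* We may take $p,q$ real. We have $c(q/V)'=f'p-\gamma f/c$. So $\mathcal W=e^{cx}(pV'-qU')/V$ tends to zero at both ends. One integration gives $p'=-c(p+q)+\gamma U'/c-k^2\int_x^\infty p$, where the last term is absent if $k=0$. Hence
$$\mathcal W'=\frac{e^{cx}V'}{V}\Big(\frac{2\gamma U'}{c}-k^2\int_x^\infty p\Big).$$
For $k=0$ this forces $\gamma=0$ and $\mathcal W=0$, which proves the claim.

For $k>0$, the ODE for $(p,p',q)$ is an integrable perturbation at $+\infty$ of a constant system with exactly one decaying mode. So a nonzero solution has, after a change of sign, $p>0$ near $+\infty$. Let $(x_0,\infty)$ be the maximal interval on which $p>0$. There $q<0$, and $\mathcal W$ is positive and decreasing. So $x_0$ is finite. But then $\mathcal W(x_0)=-e^{cx_0}qU'/V<0$, a contradiction. ∎

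### Proof of Theorem 1(a)

**The reaction zone.** By (3),
$$-Y'=f/c^2+(1-u)f/P.$$
So $c^2\ge\int_0^1f\to1$. The last term lies in $[0,1]$ by (4), and tends to zero pointwise on $(0,1)$ by Lemma 1. Thus $Y(u)=c^{-2}\int_u^1f+o(1)$ uniformly, and $c\to1$.

Put $\xi=Nx$, $\epsilon=c/N$, $F=f(U)/N$ and $g=f'(U)/N^2=F/U^2$. Translate so that $F(0)=1/2$. Then $U(0)\to1$, $V(0)\to1/2$, and
$$U_\xi=-\epsilon(U+V-1),\qquad V_\xi=VF/c,\qquad F_\xi=-c(U+V-1)F/U^2 .$$
Hence, locally uniformly,
$$V\to V_0=\frac1{1+e^{-\xi}},\qquad g\to1-V_0,\qquad Vg,\ V_\xi\to W=\tfrac14\operatorname{sech}^2(\xi/2).$$

For $\xi\le0$ we have $F\ge1/2$, so $V\le e^{\xi/3}$. For $\xi\ge0$ we have $F\le e^{-\xi/3}$, because $(U+V-1)/U$ increases in $\xi$ by Lemma 2. Each $U^{-j}F^{1/2}$ is bounded uniformly in $N\ge1$. So the differential equations give, uniformly for large $N$,

$$|\partial_\xi^jg|\le C_je^{-\xi_+/6},\qquad|\partial_\xi^jV_\xi|\le C_je^{-|\xi|/6}.\tag{12}$$

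With $\kappa=k/N$ and $\Lambda=\lambda/(cN)$, equation (2) becomes $A_N(\Lambda)p=(\kappa^2+\epsilon\Lambda)p$, where
$$A_N(\Lambda)=\partial_\xi^2+\epsilon\partial_\xi+Vg-B_N(\Lambda),\qquad B_N(\Lambda)p=V_\xi\int_0^\infty e^{-\Lambda s}(gp)(\xi+s)\,ds.$$
By (12), $B_N$ is uniformly Hilbert–Schmidt on $L^2$. Integration by parts gives $\|B_N\|_{H^1\to L^2}\le C/|\Lambda|$. Testing the equation with $\bar p$ shows that $|\kappa^2+\epsilon\Lambda|\le C$ at every eigenvalue.

Let $\kappa_*=(\sqrt5-1)/4$ and $\delta=\kappa_*/4$.

**Bounded frequencies.** We claim that, for each $\Lambda_0$ and all large $N$, there is no eigenvalue $\Lambda=i\Omega$ with $|\Omega|\le\Lambda_0$ and $\kappa\ge\delta$.

Otherwise, along a subsequence, the operators converge in $\mathcal L(H^2,L^2)$ to a Fredholm operator of index zero. It is not invertible, so it has a kernel element $p\ne0$. Put $q=-V_0\int_0^\infty e^{-i\Omega s}((1-V_0)p)(\xi+s)\,ds$. Then
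$$\kappa^2p-p''=q'-i\Omega q=W(p+q/V_0).$$
The function $p$ decays exponentially, and $q=O(W)$. By the first equality, $\hat p$ is $\hat q$ times a purely imaginary multiplier. So $\operatorname{Re}\int p\bar q=0$. Now use the second equality, with $1/W=2+2\cosh\xi$:
$$0=\operatorname{Re}\int p\bar q=\int\Big(\frac{(|q|^2)'}{2W}-\frac{|q|^2}{V_0}\Big)=-\int(1+\cosh\xi)|q|^2 .$$
So $q=0$ and $p=0$. This proves the claim.

**Large frequencies.** As $N,|\Lambda|\to\infty$, we have $A_N(\Lambda)\to\partial_\xi^2+W$ in $\mathcal L(H^2,L^2)$. This Pöschl–Teller operator has spectrum $(-\infty,0]\cup\{\kappa_*^2\}$. Its normalized ground state $p_0$ is a multiple of $\operatorname{sech}^{2\kappa_*}(\xi/2)$.

So for large $N$ and $|\Lambda|\ge\Lambda_0$, the operator $A_N(\Lambda)$ has exactly one eigenvalue $z_N(\Lambda)$ with real part at least $\delta^2$. It is simple and close to $\kappa_*^2$. It is real for real $\Lambda$, and has a real limit as $|\Lambda|\to\infty$ with $N$ fixed.

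Let $p$ and $\varphi$ be eigenfunctions of $A_N$ and of its transpose, with $\int p\varphi=1$. We can choose them bounded in $H^2$ and converging to $p_0$ in $L^2$. Then
$$z_N'(\Lambda)=\int_0^\infty se^{-\Lambda s}h(s)\,ds,\qquad h(s)=\int(V_\xi\varphi)(\xi)\,(gp)(\xi+s)\,d\xi .$$
Sharing derivatives between the two factors and using (12), we get $|h^{(j)}(s)|\le Ce^{-s/6}$ for $j\le3$. Integration by parts gives, as $N,|\Lambda|\to\infty$,
$$z_N'(\Lambda)=\frac{a+o(1)}{\Lambda^2},\qquad a=\int W(1-V_0)p_0^2=\frac12\int Wp_0^2=\frac{5-\sqrt5}{40}.$$

Enlarge $\Lambda_0$. Then $\operatorname{Im}z_N(i\Omega)=(a+o(1))/\Omega$ is strictly decreasing for $\Omega\ge\Lambda_0$. So for large $N$ the equation $\operatorname{Im}z_N(i\Omega)=\epsilon\Omega$ has exactly one root $\Omega_N\geq\Lambda_0$, and $\Omega_N\sim\sqrt{aN}$. The only neutral $\kappa\ge\delta$ is therefore
$$\kappa_c=\big(\operatorname{Re}z_N(i\Omega_N)\big)^{1/2}\to\kappa_*.$$

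For $0\le\kappa\le\delta$, the intermediate value theorem gives a real root $\Lambda>\Lambda_0$ of $z_N(\Lambda)=\kappa^2+\epsilon\Lambda$. So these $\kappa$ are unstable. By the operator Rouché theorem [5], the number of unstable eigenvalues is constant on $[\delta,\kappa_c)$ and on $(\kappa_c,\infty)$. It is zero for large $\kappa$. This proves (a), with $k_c=N\kappa_c$ and $\omega_c=cN\Omega_N$. ∎

## 6. A topological lemma

The lemma below is a form of the circle-equivariant obstruction behind the global Hopf theorems of Alexander–Yorke [1] and Ize [8]. We prove the version we need.

Let $Z$ be a real Banach space with the approximation property and a strongly continuous isometric circle action. Let $Z_0$ be the fixed subspace. For $j\ge1$, let $Z_j$ be the complex space on which the circle acts by $e^{ij\vartheta}$.

On any compact set, the identity can be approximated by equivariant operators $J$ of finite rank. Indeed, take $J=\sum a_j\pi_jJ'\pi_j$, where $\pi_j$ projects onto $Z_j$, the $a_j$ are Fejér weights, and $J'$ is a finite rank approximation.

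Let $D$ be a closed rectangle and $\mathcal U$ a bounded invariant open neighbourhood of $0$. Consider continuous equivariant maps $T:D\times\overline{\mathcal U}\to Z$ with relatively compact range and $T(\zeta,0)=0$. Call such a map *admissible* if
$$T(\zeta,z)\ne z\quad\text{whenever } z\neq0\text{ and either }\zeta\in\partial D\text{ or }z\in Z_0 .$$

For an admissible linear family $K(\zeta)$, let $w_j$ be the winding number of $\det(I-JK(\zeta))|_{Z_j}$ along $\partial D$. It is the same for all sufficiently accurate $J$, by convexity. It is invariant under compact homotopies through invertible loops.

Suppose that $K|_{Z_j}$ is holomorphic in a positively oriented coordinate inside $D$. Then $w_j\ge0$. If $w_j=0$, the determinant has no zeros, and the maximum principle bounds $(I-JK)^{-1}$ on $Z_j$ uniformly in $\zeta$ and $J$. Hence, in the holomorphic case,

$$w_j>0\quad\text{if } I-K(\zeta)\text{ has a kernel in }Z_j\text{ for some }\zeta\in D.\tag{13}$$

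**Lemma 5.** Let $T$ be admissible, with no fixed point on $\partial\mathcal U$. Suppose that on some ball about $0$ it is homotopic, through admissible maps, to a linear family with all $w_j\ge0$. Then all $w_j=0$.

*Proof.* Make the homotopy parameter a function of $\|z\|$. We may then assume that $T$ is linear on a small ball. Outside that ball, $\|z-T(\zeta,z)\|$ is bounded below on the closed sets where fixed points are excluded. So we may replace $T$ by $JT$, and $Z$ by the range $E_0\oplus\mathbb C^n$ of $J$. The circle fixes $E_0$ and acts on $\mathbb C^n$ with weights $j_1,\dots,j_n\ge1$.

Let $H=z-T$. For $t>0$, $z_0\in E_0$ and unit vectors $\sigma\in\mathbb C^n$, consider
$$H\big(\zeta,\ z_0,\ (t\sigma_1)^{j_1},\dots,(t\sigma_n)^{j_n}\big).$$
By equivariance, this is a section of $E_0\oplus\mathcal O(j_1)\oplus\dots\oplus\mathcal O(j_n)$ over an open subset of $\operatorname{int}D\times E_0\times\mathbb{CP}^{n-1}$. The rank equals the dimension of the base. The zero set is compact, locally uniformly in $t>0$. So the algebraic number of zeros does not depend on $t$. It is zero, since there are no zeros for large $t$.

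For small $t$, all zeros lie in the region where $H$ is linear, because $H$ has no nontrivial zero in $E_0$. So we may count with the linear family. We may also deform it, keeping the block on $E_0$ invertible over $D$ and the other blocks invertible over $\partial D$.

The determinant identifies $\pi_1(GL_d(\mathbb C))$ with $\mathbb Z$. We can therefore make the block on $E_0$ a constant $A_0$, and the other blocks diagonal. Their entries can be taken to be complex polynomials with altogether $\sum w_j$ distinct simple roots in $D$. A root of the $l$-th entry gives one zero, on the $l$-th coordinate axis, with index $\operatorname{sgn}\det A_0\cdot\prod_{i\ne l}j_i$. These indices all have the same sign, so $\sum w_j=0$. ∎

## 7. Existence of spinning waves

### Proof of Theorem 2

Suppose that there is no spinning wave with the stated symmetry. By Theorem 3, the only fixed point of $T$ with $\tau=0$ is then the planar front.

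Move this point to the origin of $Z=X\times\mathbb R$. This space has the approximation property, since it is isomorphic to the sum of a $C_0$ space and $\mathbb R^2$. Let $K(\zeta)=D_zT(\zeta,0)$. Split $Z=Z^+\oplus Z^-$ into the eigenspaces of $S$. Take $D=[0,B]\times[-B,B]$ with $B$ large.

**Admissibility.** On $Z^+$ the damping vanishes. So for every $\zeta$, the only fixed point in $Z^+\supset Z_0$ is $0$. By Lemma 3, fixed points over the sides $\tau=B$ and $|b|=B$ lie in $Z^+$. The side $\tau=0$ is covered by our assumption.

Let $\mathcal U$ be a small invariant neighbourhood of the compact set of all fixed points. Then $T$ is admissible and has no fixed point on $\partial\mathcal U$.

**The linearization.** On $Z^-$, define $K^\theta$ for $0\le\theta\le1$ by inserting the factor $e^{-\theta\tau s/c_1}$ into the linearized fuel integral in (6). Thus $K^0=K$. On $Z_j$ with $j/m$ odd, $K^1$ is a holomorphic function of
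$$\lambda=\tau-ijc_1b .$$
Expanding in modes shows that $I-K^1$ has a kernel in $Z_j$ exactly when $\lambda$ is an eigenvalue of (2) for a mode of angular number $j$.

The operator $I-K^\theta$ is invertible on $Z^-$ over $\partial D$. On the side $\tau=0$ this is the hypothesis that no mode is neutral. On the other sides it follows from the symbol estimate in Lemma 3, since the zero-order terms are uniformly bounded on $L^2$.

At $\zeta_0=(0,B)$, the operator $I-K$ is also invertible on $Z^+$. For $j\ne0$ this follows from the symbol estimate. On $Z_0$ it follows from Lemma 4, where $\gamma$ is the variation of the speed and the condition $\bar p(0)=0$ removes translations.

**The homotopy near $0$.** By Section 3, as $z\to0$ and uniformly in $\zeta$,
$$T(\zeta,z)=T(\zeta,z^+)+K(\zeta)z^-+o(\|z^-\|).$$
Here $T(\zeta,z^+)\in Z^+$. On a small ball we make four deformations in turn.

1. Scale the remainder to zero. Over $\partial D$, a fixed point has $z^-=0$ by invertibility, and hence $z^+=0$.
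2. In the term $T(\zeta,z^+)$, move $\zeta$ to $\zeta_0$.
3. Deform $T(\zeta_0,z^+)$ linearly to $K(\zeta_0)z^+$.
4. Deform $K$ to $K^1$ on $Z^-$.

By the facts above, all these maps are admissible.

The final family has $w_j=0$ when $j/m$ is even. The coordinates $\tau-ijc_1b$, $j\ge1$, all give $D$ the same orientation, and with it $w_j\ge0$ when $j/m$ is odd. For large $B$, the assumed unstable eigenvalue corresponds to a point of $D$. So some $w_j>0$ by (13). This contradicts Lemma 5. ∎

### Proof of Theorem 1(b)

Let $k_m$ be the smallest wavenumber with angular number $m$. It equals $m/R$ on the circle and $j'_{m,1}/R$ on the disc. The Rayleigh quotient gives $k_m<k_{m+1}\le2k_m$ and $k_m\to\infty$.

The condition $R>R_c$ says that $k_1<k_c$. Choose $m$ with $k_m<k_c\le k_{m+1}$. Then $k_m\geq k_c/2$, so by part (a) $k_m$ is unstable and not neutral.

Every other mode whose angular number is an odd multiple of $m$, apart from the complex conjugate, has $k>k_{m+1}$. It is therefore stable. This is clear for angular numbers at least $3m$. For the higher radial modes of the disc it follows from $j'_{m+1,1}<j_{m,1}<j'_{m,2}$. The first inequality holds because $J'_{m+1}=J_m-(m+1)J_{m+1}/x$ is negative at the first zero $j_{m,1}$ of $J_m$. The second is the standard interlacing of zeros.

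Theorem 2 now applies. ∎

## 8. Proof of Theorem 4

Take $k=0$ in (2), write $c=c_1$, and work in $L^2(e^{cx}dx)$. After conjugation by $e^{cx/2}$, the differential part is $\partial_x^2-c^2/4-\lambda$, and the integral gains the factor $e^{-cs/2}$. So (2) is a holomorphic Fredholm family on $\operatorname{Re}\lambda>-c^2/4$. Its eigenvalues in $\operatorname{Re}\lambda\ge-c^2/8$ are bounded, locally uniformly in $N$.

By Lemma 4, the eigenvalue $0$ is always algebraically simple, since a Jordan chain would be a solution with $\gamma=-1$. Call $N$ *stable* if there is no other eigenvalue with $\operatorname{Re}\lambda\ge0$. This is an open condition. By Theorem 1(a), it fails for $N\ge N_0$.

**Step 1: small $N$ are stable.** Use $u/N$, $e^Nt$ and $e^{N/2}x$ as variables, and let $h(u)=e^{-1/u}$. The front satisfies
$$U''+cU'+Vh(U)=0,\qquad cV'=NVh(U),\qquad 1-NU\le V\le1.$$
Equation (2) keeps its form, with $h$ in place of $f$. By (4),
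$$(1-NU)h(U)\le-cU'\le c^2U.$$
With the speed bound in Lemma 3, this gives $(1-N)/e\le c^2\le4/e$. Also $|U'|\le1/c$.

Normalize $U(0)=1$ and let $N\to0$ along any sequence. Along a subsequence, $c\to c_0$ and $U\to U_0$ locally uniformly. The limit solves $U_0''+c_0U_0'+h(U_0)=0$ and decreases from $\infty$ to $0$. By the last assertion of Lemma 1 it decays exponentially, so $U_0'=O(e^{-c_0x})$ at $+\infty$.

Since $U$ is monotone and $h'$ vanishes at $0$ and $\infty$, we have $Vh'(U)\to h'(U_0)$ uniformly. The integral term has norm $O(N)$ for $\operatorname{Re}\lambda\ge-c^2/8$. So the conjugated family converges to $H_0-\lambda$, where
$$H_0=\partial_x^2-c_0^2/4+h'(U_0).$$
The positive function $-e^{c_0x/2}U_0'\in L^2$ lies in the kernel of $H_0$. So $0$ is the top of its spectrum, and is simple and isolated. By the operator Rouché theorem, there is $\eta>0$ such that (2) has exactly one eigenvalue with $\operatorname{Re}\lambda\ge-\eta$ far along the subsequence. That eigenvalue is $0$. Hence all small $N$ are stable.

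**Step 2: analytic dependence on $N$.** Return to the original $U$, and use $cx$ as the variable. The front solves $U'=1-U-V$ and $V'=\ell Ve^{-N/U}$, with $\ell=Ne^N/c^2$. The unstable manifold of the saddle is analytic in $(N,\ell)$.

On a half-line $x\ge x_1$ with $x_1$ large, the exponentially decaying orbit is $U=e^{-x}(1+\beta)$, where
$$\beta(x)=-\int_x^\infty e^s(1-V)\,ds,\qquad V(x)=\exp\Big(-\ell\int_x^\infty e^{-N/U}ds\Big).$$
This is a contraction on $\|\beta\|_\infty\le1/4$, also for complex $(N,\ell)$ near positive values. So this orbit is analytic in the parameters too.

By Lemma 4, the two orbits meet transversally as $\ell$ varies. The implicit function theorem shows that $c$, and the coefficients of (2) in the supremum norm, are analytic in $N$.

**Step 3: an isolated crossing.** Let $N_*$ be the supremum of the stable values. It is a limit of stable values, so it has no eigenvalue with positive real part.

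Near each of its finitely many nonzero imaginary eigenvalues, the eigenvalues $\lambda_i(N)$ are the roots of a Weierstrass polynomial. The product $\prod_{i,l}(\lambda_i+\bar\lambda_l)$ is analytic in real $N$. It is nonzero at stable values, so it is nonzero for $N\ne N_*$ near $N_*$. For such $N$ there is no nonzero imaginary eigenvalue.

Hence all $N$ slightly below $N_*$ are stable. For $N$ slightly above $N_*$ there are unstable eigenvalues. One of them tends to some $-i\omega_*$, with $\omega_*>0$, as $N\downarrow N_*$.

**Step 4: bifurcation.** Use the map $T$ of Section 3 with $\Sigma=S^1$, $\tau=0$ and $b>0$, and with $\Delta$ replaced by $\partial_x^2$. The angle now represents the phase in time.

On the mode $e^{ij\phi}$, $j\ne0$, the operator $\mathcal G$ has a convolution kernel bounded by $C|j|^{-1/2}e^{-\eta|j|^{1/2}|x|}$. For small $\alpha$, the $\ell^2$ norm of these bounds is integrable against $e^{\alpha|x|}$. By Parseval's identity, $\mathcal G:C_\alpha\to X$ is the norm limit of its Fourier truncations. So it is again compact and norm-continuous in the parameters.

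Move the planar front to the origin for each $N$. Use $(N,b)$ as parameters, in the rectangle
$$D=\{|N-N_*|\le\eta_1,\ |b-\omega_*/c_1(N_*)|\le\eta_2\},\qquad\eta_1\ll\eta_2\ll1.$$
The linearization $I-K$ is invertible on $Z_0$ by Lemma 4, and invertible over $\partial D$ by Step 3. So on small balls $T$ is admissible, and is admissibly homotopic to $K$.

Extend $K|_{Z_j}$ to the box $D\times[0,B]$, with $B$ large, by setting $\lambda=\tau-ijc_1b$. Then $I-K$ is invertible on all faces except possibly $\tau=0$ and $N=N_*+\eta_1$. So $w_j$ equals the winding number around the latter face, on which $K$ is holomorphic. With a suitable orientation, all $w_j\ge0$, and $w_1>0$ by (13).

By Lemma 5, $T$ has a fixed point on every sufficiently small sphere about $0$. It does not lie in $Z_0$. Then $(u,v)(x-ct,e^{-icbt})$ solves (1) on $\mathbb R$, and is classical by parabolic regularity. It is periodic and nonconstant in time in the frame of speed $c$. It cannot be a travelling wave of another speed, since its transition zone stays bounded in this frame. Shrinking $D$ gives the sequence $N_l\to N_*$. ∎
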